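# The Entropy Difference Test with Estimated Parameters, for Every Shape and Every Number of Order Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy difference (ED) test is used to choose how many of the largest values in each block enter an extreme value analysis. Its normal limit has been proved for known parameters, a fixed number $r$ of order statistics, and data drawn exactly from the limiting model. We remove all three restrictions. The limit law with estimated parameters is obtained for every real shape, every sequence $r\ge2$, and blocks of finite size. For fixed $r$ its variance is strictly below one, contrary to an earlier claim: a nominal 5% test can have asymptotic size 0.22%. An explicit factor corrects this. For growing $r$ and a negative second-order index, our condition on the second-order bias is necessary as well as sufficient. A variant of the statistic gives asymptotically independent p-values, which makes the ForwardStop and StrongStop rules asymptotically valid.

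## 1 Introduction

An extreme value analysis can often be made more precise by keeping the $r$ largest observations of each block. Their limiting joint law (Weissman, 1978), written GEV$_r$, has the three parameters of the generalized extreme value (GEV) law. Smith (1986) and Tawn (1988) developed likelihood inference for it. The analyst must choose $r$: each added order statistic lowers the variance of the estimates, but lies further from the tail in which the model is justified.

Bader (2016, Chapter 2), published as Bader, Yan and Zhang (2017), automated this choice by sequential specification tests, of which the ED test was the most powerful in simulations. Theorem 1 of that work states that the ED statistic is asymptotically standard normal when it is evaluated at the true parameter, $r$ is fixed, and the blocks are exactly GEV$_r$. It is then argued from consistency that, for shapes above $-1/2$, the maximum likelihood estimator (MLE) can be substituted without changing the limit. Finite blocks are discussed informally, and dependence between the tests is studied by simulation.

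Pierce (1982) and Randles (1982) showed that substituting an efficient estimator can reduce a limiting variance. Their principle explains the form of our correction in the regular case with fixed $r$. For block maxima, the MLE was studied by Smith (1985), Dombry (2015), Bücher and Segers (2017) and Dombry and Ferreira (2019). For threshold exceedances it was studied by Drees, Ferreira and de Haan (2004) and Zhou (2010). Bücher and Haufs (2025) treat $r=2$ for heavy-tailed time series. These results do not cover the ED statistic or a growing $r$, and we know of no later limit theorem for that statistic.

In this paper, the limit of the ED statistic with estimated parameters is derived for all shapes and all $r$, including finite blocks. The claim about substitution turns out to hold if and only if $r\to\infty$. We also find the exact order of the departures that the test can detect, and construct asymptotically independent tests for sequential use.

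Section 2 sets up the model and the estimators. The main theorem is in Section 3, and its consequences for size and power are in Section 4. Sequential testing is treated in Section 5, and Section 6 concludes. The proofs are in the Appendix.

## 2 Model and Data Setup

For $\theta=(\mu,\sigma,\xi)$ let $\Lambda_\theta(y)=\{1+\xi(y-\mu)/\sigma\}^{-1/\xi}$. Expressions at $\xi=0$ are read as limits. The GEV$_r$ log-likelihood of a block $y_1>\dots>y_r$ is
$$
l^{(r)}(\theta)=\sum_{j=1}^r\log\{-\Lambda_\theta'(y_j)\}-\Lambda_\theta(y_r),
$$
and is $-\infty$ unless all $1+\xi(y_j-\mu)/\sigma$ are positive. Under this model the $\Lambda_\theta(y_j)$ are the first $r$ arrival times of a unit Poisson process.

We observe $n$ independent blocks $Y_{i1}>\dots>Y_{ir}$, where $r=r_n\ge2$, under one of two schemes.

**(E)** The blocks are exactly GEV$_r(\theta)$. We then put $B=\infty$ and $\delta_n=0$.

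**(F)** Each block consists of the $r$ largest of $B=B_n$ independent draws from a distribution $F$, and $r/B\to0$. The function $U=\{1/(1-F)\}^{\leftarrow}$ is eventually twice continuously differentiable with $U'>0$, and
$$
A(x)=xU''(x)/U'(x)+1-\xi\to0\qquad(x\to\infty).
$$
We put $\delta_n=\bar A(B/r)$, where $\bar A\ge|A|$ is nonincreasing, tends to zero and satisfies $\bar A(x)\le C\bar A(2x)$.

This is von Mises' condition, and $A$ is the usual second-order function (de Haan and Resnick, 1996). An envelope $\bar A$ always exists. If $|A|$ is regularly varying with a negative index, we take $\bar A\sim|A|$.

The likelihood is unbounded for shapes below $-1$, so two estimators are needed to cover the real line. The symbol $\hat\theta_n$ denotes either of the following, on its stated range.

* **For $\xi>-1$, the MLE.** It maximizes the likelihood over all $\mu$ and $\sigma$ and over shapes in a compact interval $\Xi\subset(-1,\infty)$ that has $\xi$ in its interior.
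* **For $\xi<-1/2$, the endpoint estimator.** It fixes the upper endpoint $\mu-\sigma/\xi$ at $2Y_{(1)}-Y_{(2)}$, where $Y_{(1)}>Y_{(2)}$ are the two largest of all observations. It then maximizes over the two remaining parameters. This combines ideas of Robson and Whitlock (1964) and Smith (1985).

The choice can be left to the data. Let $\tilde\xi$ be any consistent estimate, such as a Pickands (1975) type estimate from three quantiles of the block maxima. Use the endpoint estimator if $\tilde\xi<-3/4$, and otherwise the MLE with $\Xi=[-7/8,\tilde\xi+1]$. Where the two ranges overlap, the proofs give the same expansion for both estimators. The null results below therefore hold for this rule at every real $\xi$.

## 3 Entropy Difference Test

Let $D_{ir}=l_i^{(r)}-l_i^{(r-1)}$ have sample mean $\bar D_r$ and sample variance $S_{D_r}^2$. Let $\eta_r=-\log\sigma-1+(1+\xi)\psi(r)$, where $\psi$ is the digamma function. The ED statistic is
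$$
T_n^{(r)}(\theta)=\sqrt n\,(\bar D_r-\eta_r)/S_{D_r}.
$$
Its summands split as $D_{ir}-\eta_r=X_i(\theta)+(1+\xi)Z_i(\theta)$, where
$$
X_i(\theta)=1-\{\Lambda_\theta(Y_{ir})-\Lambda_\theta(Y_{i,r-1})\},\qquad Z_i(\theta)=\log\Lambda_\theta(Y_{ir})-\psi(r).
$$
Under (E), at the true parameter, their variance is $v_r(\xi)=1+(1+\xi)^2\psi'(r)-2(1+\xi)/r$.

To state the effect of estimation, put $C_1=1+\psi'(r+1)$ and, for $\xi>-1/2$,
$$
C_2=\psi(r+1+\xi)-\psi(r+1)+\frac{\xi}{1+\xi},\qquad
C_3=\frac{(1+\xi)^2\,\Gamma(r+1)\Gamma(r+1+2\xi)}{(1+2\xi)\,\Gamma(r+1+\xi)^2}-1 .
$$
Define
$$
q_r(\xi)=\Big(1-\frac1r\Big)^2\left[\frac1{C_1}+\frac{\{r\xi C_1/(r+\xi)-C_2\}^2}{C_1(C_1C_3-C_2^2)}\right],\tag{1}
$$
omitting the second term in the bracket when $\xi\le-1/2$. Finally, let
$$
\tau_r^2(\xi)=1-\frac{1}{r\,v_r(\xi)}\left\{\xi^2+\Big(\frac{r+\xi}{r-1}\Big)^2q_r(\xi)\right\}.\tag{2}
$$

**Theorem 1.** *Let $\xi\in\mathbb R$ and let $r=r_n\ge2$ be any sequence. Assume (E), or assume (F) with*
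$$
\sqrt n\,(\delta_n+1/B)\to0.\tag{3}
$$
*Then $\hat\theta_n$ exists with probability tending to one, $\hat\xi_n\to\xi$ in probability, and*
$$
\hat T_n^{(r)}:=T_n^{(r)}(\hat\theta_n)/\tau_r(\hat\xi_n)\ \xrightarrow{d}\ N(0,1).
$$
*The function $\tau_r$ is continuous, satisfies $0<\tau_r<1$, and tends to one locally uniformly as $r\to\infty$. Consequently $T_n^{(r)}(\hat\theta_n)$ converges to $N(0,1)$ if and only if $r\to\infty$.*

Under (E) no relation between $r$ and $n$ is required, so the normal approximation is uniform over all $r\ge2$. The proof also gives $T_n^{(r)}(\theta_n)\xrightarrow{d}N(0,1)$ for a nonrandom approximating parameter $\theta_n$, which equals $\theta$ under (E). This contains the theorem of Bader (2016).

Condition (3) involves $\sqrt n\,\delta_n$, whereas negligible bias for an estimator based on $nr$ observations normally requires $\sqrt{nr}\,\delta_n\to0$. The theorem therefore covers cases in which the error of $\hat\theta_n$ is mostly bias.

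## 4 Size and Power

### 4.1 Size

For fixed $r$, the uncorrected two-sided test at nominal level 5% has asymptotic size $2\Phi(-1.96/\tau_r)$. At $\xi=0$, formula (2) gives the following values.

| $r$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| $\tau_r^2(0)$ | 0.410 | 0.574 | 0.714 | 0.837 |
| Asymptotic size (%) | 0.22 | 0.97 | 2.03 | 3.21 |

Bader (2016, Table 2.3) reports simulated sizes slightly above 5%. Such values agree with the limit at the true parameter, but not with the limit at the MLE. We have not repeated that simulation.

### 4.2 Power

The next result describes the statistic when (3) fails. Write $A_n=A(B/r)$.

**Theorem 2.** *Assume (F) with $\sqrt n/B$ bounded. Suppose that $|A|$ is regularly varying with index $\rho<0$, or that $A$ eventually vanishes.*

*(a) If $r\to\infty$, then*
$$
\hat T_n^{(r)}=\mathcal Z_n+\pi_n\Delta_{n,1}+(1-\pi_n)\Delta_{n,0}+o_P(1+\sqrt n|A_n|),
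$$
*where $\mathcal Z_n\xrightarrow{d}N(0,1)$ and*
$$
\Delta_{n,1}=\sqrt n\left\{\frac{-\rho A_n}{(1-\rho)(1+\xi-\rho)}-\frac{3(1+\xi)}{2B}\right\},\qquad
\Delta_{n,0}=\sqrt n\left\{\frac{-\rho A_n}{(1-\rho)(-\xi-\rho)}-\frac{1-\xi}{2B}\right\}.
$$
*Here $\pi_n=1$ if $\xi>0$ and $\pi_n=0$ if $\xi\le-1/2$. Otherwise $\pi_n$ is a random variable in $[0,1]$. Terms with weight zero are omitted.*

*(b) If $r$ is fixed, $\sqrt n/B\to0$ and $\sqrt nA_n\to\lambda\in\mathbb R$, then $\hat T_n^{(r)}\xrightarrow{d}N(\lambda b_r,1)$ for a constant $b_r=b_r(\xi,\rho)$. If $\xi\ne-r$, this constant vanishes only at isolated values of $\rho$.*

The coefficients of $A_n$ that occur in (a) are positive, and those of $1/B$ are negative. Hence, for every real shape and every $r\to\infty$ with $\sqrt n/B\to0$,
$$
\hat T_n^{(r)}\xrightarrow{d}N(0,1)\iff\sqrt n\,A(B/r)\to0 .
$$
Likewise, the power tends to one if and only if $\sqrt n|A_n|\to\infty$. The generalized Pareto parent, for which $A\equiv0$, shows that the term $1/B$ in (3) cannot be dropped either.

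The test is slow to notice bias when $r$ is large. In case (a), with $\xi>0$, $\sqrt n/B\to0$ and $\sqrt nA_n\to\lambda$, the proof gives
$$
\sqrt n\,(\hat\xi_n-\xi)\ \xrightarrow{P}\ \frac{\lambda(1+\xi)}{(1-\rho)(1+\xi-\rho)} .\tag{4}
$$
The constant is the one known for threshold exceedances (Drees et al., 2004). Under (E), the error of $\hat\xi_n$ is only $O_P\{(nr)^{-1/2}\}$. So by the time the test has nontrivial power, the bias exceeds the sampling error by a factor of order $\sqrt r$.

## 5 Automated Sequential Testing Procedure

To select $r$, the hypotheses for $r=R,R-1,\dots,2$ are tested in that order, giving p-values $p_1,\dots,p_m$. The first $\hat k$ hypotheses are rejected. The ForwardStop and StrongStop rules take, respectively,
$$
\hat k=\max\Big\{k:-\frac1k\sum_{i\le k}\log(1-p_i)\le\alpha\Big\},\qquad
\hat k=\max\Big\{k:\exp\Big(\sum_{j\ge k}\frac{\log p_j}{j}\Big)\le\frac{\alpha k}{m}\Big\},
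$$
with $\max\emptyset=0$. G'Sell et al. (2016) proved the following for independent p-values whose null members are uniform. ForwardStop controls the false discovery rate at level $\alpha$. If the false hypotheses come first, StrongStop controls the familywise error rate at level $\alpha$.

Independence has been the obstacle to using these guarantees for extremes; see Belzile and Davison (2026) on threshold selection. It can be obtained by discarding the term $Z_i$. The idea is related to Wadsworth's (2016) use of independent increments of likelihood estimators. With $\hat\theta_n$ fitted to the $r$ largest values, define
$$
\tilde T_n^{(r)}=\frac{n^{-1/2}\sum_{i}X_i(\hat\theta_n)}{[1-\{1+q_r(\hat\xi_n)\}/r]^{1/2}} .
$$

**Theorem 3.** *Fix $2\le r_0\le R$ and suppose that the assumptions of Theorem 1 hold for $r=r_0$. Then $\tilde T_n^{(2)},\dots,\tilde T_n^{(r_0)}$ converge jointly to independent standard normal variables.*

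*Use their two-sided p-values, let the p-values for $r>r_0$ be arbitrary, and count a rejection of any $r\le r_0$ as false. Then the false discovery rate of ForwardStop and the familywise error rate of StrongStop have upper limits at most $\alpha$.*

## 6 Discussion

Dividing by $\tau_r(\hat\xi_n)$ gives the ED test its nominal asymptotic size without resampling. For sequential use, $\tilde T_n^{(r)}$ also provides error control. Equation (4) shows that acceptance at a large $r$ does not imply that bias is negligible.

Some cases remain open. Theorem 1 covers slowly varying $A$, as for normal data, but we have not shown that (3) is necessary there. Theorem 3 keeps $R$ fixed. All three theorems assume independence within blocks, and the results of Bücher and Haufs (2025) show that clustering can make the likelihood estimator inconsistent.

## Appendix: Asymptotic Distribution of $T_n^{(r)}(\hat\theta_n)$

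### A.1 Preliminaries

The assumptions of Theorem 1 or Theorem 2 are in force. By passing to subsequences, we may suppose that $r$ is fixed or that $r\to\infty$. Put
$$
N=nr,\quad \omega_n=n^{-1/2}+\delta_n+1/B,\quad \gamma=\max(-\xi,0),\quad Q(t)=(t^{-\xi}-1)/\xi .
$$
Then $\omega_n=O(n^{-1/2})$ except in Theorem 2(a). The letters $C,K$ denote large constants and $\varepsilon$ a small positive one. "Whp" means with probability tending to one.

Under (E), write $Y_{ij}=\mu+\sigma Q(ru_{ij})$, where the $ru_{ij}$ are Poisson arrival times. Under (F), write $Y_{ij}=U\{B/(ru_{ij})\}$, where $ru_{ij}/B$ is the $j$th smallest of $B$ uniform variables. Let $E_i=r(u_{ir}-u_{i,r-1})$. The following facts about gamma and beta variables hold in both schemes.

1. Given $u_{ir}$, the smaller $u_{ij}$ form an ordered uniform sample on $(0,u_{ir})$. The average of the densities of $u_{i1},\dots,u_{ir}$ is $p_n(u)=P\{\mathrm{Bin}(B-1,ru/B)<r\}$, read as a Poisson probability if $B=\infty$. Thus $1-u\le p_n(u)\le1$.
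2. $E_i$ has mean $1-1/(B+1)$, bounded moments of every order, and a standard exponential limit. For $j=r-1,r$ and fixed $q>-j$, $\mathbb E u_{ij}^q$ is bounded. Also $\mathbb E|u_{ir}-1|^q=O(r^{-q/2})$ for $q>0$.
3. Whp all $u_{i,r-1}$ and $u_{ir}$ lie in $[L_n^-,L_n^+]$. Here $L_n^+=2+16r^{-1}\log n$. We take $L_n^-=n^{-2/(r-1)}/6$ if $r\to\infty$. For fixed $r$ we take $L_n^-=n^{-1-\varepsilon}$, and the lower bound then holds for all $u_{ij}$.

Fact 3 follows from Chernoff's bound and $P(u_{i,r-1}<x)\le(2ex)^{r-1}$. For every $K$,
$$
\omega_n(L_n^+)^K\to0,\qquad\text{and}\qquad \omega_n(L_n^-)^{-K}\to0\ \text{ if }r\to\infty.\tag{A.1}
$$
Indeed, when $r\ge\log n$, both $L_n^+$ and $1/L_n^-$ are bounded. When $r<\log n$, the quantities in question are $n^{o(1)}$, while $\omega_n$ is bounded by a negative power of $n$.

Let $V$ have the limit law of $u_{ir}$. Thus $rV$ is gamma with shape $r$ for fixed $r$, and $V=1$ if $r\to\infty$. Define
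$$
p(t)=P(V>t),\qquad \langle h,\tilde h\rangle=\int_0^\infty h\tilde h\,p\,dt,\qquad h^{\rm av}(t)=\frac1t\int_0^th .
$$
Note that $p$ is a probability density. Let $\mathcal H_0=\operatorname{span}\{1,\log t\}$. Let $\mathcal H=\mathcal H_0$ if $\xi\le-1/2$. Otherwise let $\mathcal H$ be spanned by $\mathcal H_0$ and $h_\xi(t)=(t^\xi-1-\xi\log t)/\xi^2$.

**Lemma 1.** *There are constants $\mu_n$ and $\sigma_n>0$ and an increasing function $k=k_n$ such that whp $Y_{ij}=\mu_n+\sigma_nQ(t_{ij})$ for all $i,j$, where $t_{ij}=k(u_{ij})$. For each $\varepsilon>0$ and large $n$,*
$$
|\log\{k(u)/u\}|+|\log k'(u)|\le C\delta_n(u^{-\varepsilon}+u^K),\qquad k(u)\le C(1+u).\tag{A.2}
$$
*If $\xi<0$ and $u\le1$, then also $|\log\{k(u)/u\}|\le C\delta_n(1+|\log u|)$ and $uk'(u)/k(u)\ge1/2$.*

*In the regularly varying case of Theorem 2, put $a=-\rho$. Then $A_n^{-1}\log k'\to f$ and $A_n^{-1}\log\{k(u)/u\}\to f^{\rm av}$ locally uniformly on $(0,2)$, and on $(0,\infty)$ if $r$ is fixed. The function $f$ is determined by*
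$$
f^{\rm av}(u)=u^\xi\int_{u_0}^uv^{-1-\xi}\,\frac{1-v^a}{a}\,dv,
$$
*with $u_0=0$ if $\xi<0$ and $u_0=1$ otherwise.*

*Proof.* Under (E) take $k(u)=u$. Under (F) let $s=B/r$, $\sigma_n=sU'(s)$ and $J(u)=\int_s^{s/u}A(x)\,dx/x$. Note that $s/L_n^+\to\infty$. The derivative of $U(s/u)$ is $-\sigma_nu^{-1-\xi}e^{J(u)}$. So, for a suitable $\mu_n$,
$$
\frac{U(s/u)-\mu_n}{\sigma_n}=Q(u)-\int_{u_0}^uv^{-1-\xi}\{e^{J(v)}-1\}\,dv .
$$
Set this equal to $Q\{k(u)\}$ for $u\le L_n^+$, and keep $k(u)/u$ constant for larger $u$.

On $[1,L_n^+]$, the doubling property of $\bar A$ gives $|J(u)|\le C\delta_nu^K$. By (A.1), $k$ is well defined there and $|\log(k/u)|\le C\delta_nu^K$, after enlarging $K$.

For $u\le1$ we have $u^{\delta_n}\le e^{J(u)}\le u^{-\delta_n}$. For $\xi<0$, $\xi=0$ and $\xi>0$, respectively,
$$
k^\gamma=\gamma\int_0^uv^{\gamma-1}e^Jdv,\qquad -\log k=\int_u^1\frac{e^J}{v}\,dv,\qquad k^{-\xi}=1+\xi\int_u^1v^{-1-\xi}e^Jdv .
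$$
Hence $|\log(k/u)|$ is at most $C\delta_n(1+|\log u|)$ if $\xi\ne0$, and at most $\delta_nu^{-\delta_n}\log^2u$ if $\xi=0$. The identity $k'=(k/u)^{1+\xi}e^J$ completes (A.2).

For $\xi<0$ and $v\le u\le1$ we have $J(v)-J(u)\le\delta_n\log(u/v)$. This gives $uk'/k=u^\gamma e^{J(u)}/k^\gamma\ge1-\delta_n/\gamma$. The last assertion follows from $J(u)/A_n\to(1-u^a)/a$ and dominated convergence. ∎

For $a\ne\xi$, integration gives
$$
f(u)=-\frac{1+a}{a(a-\xi)}\,u^a+f_0(u),\tag{A.3}
$$
where $f_0\in\mathcal H_0$ if $\xi\le0$, and $f_0\in\operatorname{span}\{1,u^\xi\}$ if $\xi>0$.

Let $\Pi_n$ be the empirical law of the $N$ pairs $(t,t_*)=(t_{ij},t_{ir})$, and write $\Pi_n\phi$ for an integral. Its limit $\Pi$ has first marginal density $p$, and its second marginal is the law of $V$.

We repeatedly use the weak law for row-wise i.i.d. arrays with bounded $(1+\varepsilon)$th moments. With Facts 1–2, Lemma 1 and Jensen's inequality within blocks, it gives
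$$
\Pi_n\phi\xrightarrow{P}\Pi\phi\quad\text{for continuous }\phi\text{ with }|\phi|\le C(1+|\log t|^K+t^{-q})(1+t_*)^K.\tag{A.4}
$$
Here $q<1$, and $q=0$ if $\xi\ge0$.

Define $S_n(h)=\Pi_n\{h(t)-t_*h^{\rm av}(t_*)\}$. Its analogue for the $u_{ij}$ is $S_n^0(h)=n^{-1}\sum_im_i(h)$, where
$$
m_i(h)=r^{-1}\sum_jh(u_{ij})-u_{ir}h^{\rm av}(u_{ir}).
$$

**Lemma 2.** *For $h\in\mathcal H$,*
$$
\mathbb E m_i(h)=\mathbb E\{u_{ir}h(u_{ir})\}/B,\qquad \mathbb E m_i(h)^2=O(1/r),\qquad S_n(h)-S_n^0(h)=O_P(\delta_n).
$$
*Under Theorem 2 the last difference is $-A_n\langle f,h\rangle+o_P(\delta_n)$. If $1/2\le\gamma<1$, then $S_n(t^{-\gamma})=O_P(\omega_n+\sqrt{I_n/n})$, where $I_x=\int_{1/x}^1u^{-2\gamma}du$.*

*Proof.* The difference $p_n(u)-P(u_{ir}>u)$ is $u/B$ times the density of $u_{ir}$, which gives the mean. Next,
$$
m_i(h)=\frac1r\sum_{j<r}\{h(u_{ij})-h^{\rm av}(u_{ir})\}+(1-u_{ir})h^{\rm av}(u_{ir})+\frac1r(h-h^{\rm av})(u_{ir}).
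$$
By Fact 1, the first sum is conditionally a sum of independent centered terms. With Fact 2 and Hölder's inequality this yields
$$
\mathbb E m_i(h)^2\le C\Big(1+\int h^2p_n\Big)\Big/r\quad\text{if }|h(u)|\le C(u^{-q}+u^K),\ q<1.\tag{A.5}
$$

Let $h\in\mathcal H$, or $h=t^{-\gamma}$ with $\gamma<1$. By Lemma 1, replacing $u$ by $k(u)$ changes $h(u)$ and $uh^{\rm av}(u)$ by at most $C\delta_n(u^{-q}+u^K)$, for some $q<1$. This gives the $O_P(\delta_n)$ bound. Under Theorem 2, the difference divided by $A_n$ tends to
$$
\int h'(u)\,uf^{\rm av}(u)\,p(u)\,du-\mathbb E\{h(V)Vf^{\rm av}(V)\}=-\langle f,h\rangle,
$$
by integration by parts.

For the last claim, truncate $u^{-\gamma}$ at its value at $u=\eta/N$. With probability at least $1-\eta$, no $u_{ij}$ is below $\eta/N$, and the truncation then changes $S_n^0$ by $O(N^{\gamma-1})$. The truncated version has mean $O(1/B)$ and, by (A.5), variance $O(I_N/N)$. Finally, $N^{2\gamma-2}=O(I_N/N)$ and $I_N/N=O(I_n/n)$. ∎

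### A.2 Consistency

Each parameter $\theta$ determines a function $g(t)=\Lambda_\theta\{\mu_n+\sigma_nQ(t)\}/r$. We have $g=\Lambda_{\theta^\circ}\circ Q$ for a unique $\theta^\circ=(\mu^\circ,\sigma^\circ,\xi^\circ)$ with the same shape as $\theta$. Up to a term free of the parameter, the log-likelihood is $N\Pi_n\ell$, where
$$
\ell=\log g'(t)-g(t_*)+t_* .
$$
Let $\theta_n$ correspond to $\theta^\circ=(0,1,\xi)$. At this value $g(t)=t$ and $\ell=0$. Write $\hat g$ for the function given by $\hat\theta_n$.

**Lemma 3.** *The MLE exists whp, and $\hat\theta_n^\circ\to(0,1,\xi)$ in probability.*

*Proof.* We use Wald's compactness argument. Let $\varphi$ be the GEV density with parameter $\theta^\circ$, and put $z=Q(t)$. Since $g(t_*)\ge g(t)$,
$$
\ell\le\log\varphi(z)-(1+\xi)\log t+t_* .\tag{A.6}
$$
Uniformly over $\xi^\circ\in\Xi$, we have $\varphi(z)\le(C/\sigma^\circ)(1+|z-\mu^\circ|/\sigma^\circ)^{-1-\varepsilon}$.

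The empirical law of $z$ has a continuous limit. So, for some $\eta>0$, whp no interval of length $2\eta$ has mass above $\varepsilon/(2+2\varepsilon)$. Hence $\Pi_n\ell\le C+(\varepsilon/2)\log\sigma^\circ$ for $\sigma^\circ\le1$. Also $\Pi_n\ell\le C-\log\sigma^\circ$ always. For $\sigma^\circ$ in a compact range, tightness makes $\Pi_n\ell$ negative for large $|\mu^\circ|$. Thus whp the set $\{\Pi_n\ell\ge0\}$ lies in a fixed compact set.

On that set, $\ell+(1+\xi)\log t-t_*$ is bounded above and jointly upper semicontinuous in $(\theta^\circ,t,t_*)$. A maximizer therefore exists. Pass to a subsequence along which $\Pi_n\to\Pi$ and the means of $\log t$ and $t_*$ converge almost surely. The portmanteau theorem gives $\Pi\ell\ge0$ at every limit point of the maximizers. When it is finite,
$$
\Pi\ell=\int(\log g'-g'+1)\,p\,dt-g(0+).
$$
This is negative unless $g(t)=t$ on $(0,1)$, which forces $\theta^\circ=(0,1,\xi)$. ∎

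### A.3 Expansion of the Fitted Model

Define $\hat h_1\in\mathcal H$ by $\langle\hat h_1,h\rangle=S_n(h)$ for all $h\in\mathcal H$. Define $\hat h_0\in\mathcal H_0$ in the same way. Both are $O_P(\omega_n)$ by Lemma 2, and they coincide if $\xi\le-1/2$.

**Lemma 4.** *We have $\hat\xi_n\to\xi$ in probability. There is a random $\pi_n\in[0,1]$ such that $\hat h=\pi_n\hat h_1+(1-\pi_n)\hat h_0$ satisfies*
$$
\frac1n\sum_i\left|r\{\hat g(t_{ir})-\hat g(t_{i,r-1})\}-r\int_{t_{i,r-1}}^{t_{ir}}(1+\hat h)\right|
+\frac1n\sum_i\left|\log\frac{\hat g(t_{ir})}{t_{ir}}-\hat h^{\rm av}(t_{ir})\right|=o_P(\omega_n).
$$
*If $r$ is fixed or $\xi>0$, one may take $\hat h=\hat h_1$. If $r\to\infty$, then $\log\hat g'$ and $\log\{\hat g(t)/t\}$ tend to zero in probability, uniformly on $[L_n^-/2,2L_n^+]$.*

*Proof for $\xi>-1/2$.* Near $\theta_n$ write
$$
g(t)=\exp\{\nu-\beta\zeta_\kappa(z)\},\qquad \zeta_\kappa(z)=\int_0^z\frac{dy}{1+\kappa y},\qquad z=Q(t).
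$$
The shape is $\kappa/\beta$, and $\vartheta=(\nu,\beta-1,\kappa-\xi)$ is a smooth local coordinate. We have $\zeta_\xi(z)=-\log t$ and
$$
\log g'=\nu+\log\beta-(\beta+\kappa)\zeta_\kappa(z)+(1+\xi)\zeta_\xi(z).
$$
The linear part of $\log g'$ in $\vartheta$ is
$$
h_\vartheta=\vartheta_1+\vartheta_2(1+\log t)+\vartheta_3\{\log t+(1+\xi)h_\xi(t)\}.
$$
That of $\log\{g(t)/t\}$ is $h_\vartheta^{\rm av}$. The map $\vartheta\mapsto h_\vartheta$ is an isomorphism onto $\mathcal H$, and $\kappa=\xi$ corresponds to $\mathcal H_0$.

*Step 1: the rate.* Let $e(t)=1+\log^2t+t^\xi$. The identity $1+\kappa z=t^{-\xi}\{1+(\kappa-\xi)zt^\xi\}$ shows that $\log(g/t)$ and $\log g'$ are analytic and bounded for complex $\vartheta$ with $|\vartheta|e(t)\le2c_0$, where $c_0$ is a small constant. By Cauchy's estimates,
$$
|g'(t)-1-h_\vartheta(t)|+|\log\{g(t)/t\}-h_\vartheta^{\rm av}(t)|\le C|\vartheta|^2e(t)^2\quad\text{if }|\vartheta|e(t)\le c_0 .\tag{A.7}
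$$

Let $\ell^{(2)}$ be the quadratic Taylor polynomial of $\ell$, and put $e_*=e(t)+e(t_*)$. If $|\vartheta|e_*\le c_0$, Cauchy's estimates give
$$
|\ell-\ell^{(2)}|\le C(1+|\log t|+t_*)(|\vartheta|e_*)^{2+\varepsilon}.
$$
If $|\vartheta|e_*>c_0$ and $\vartheta$ is small and real, the same bound holds for $\ell-\ell^{(2)}$ without the absolute value. This follows from (A.6) and $|\ell^{(2)}|\le C(1+t_*)(|\vartheta|e_*)^2$.

The linear term of $\Pi_n\ell^{(2)}$ is $S_n(h_\vartheta)$. Because $te(t)^2\to0$ as $t\to0$, the Taylor coefficients of $g(t_*)$ are the integrals over $(0,t_*)$ of those of $g'$. The quadratic term therefore has $\Pi$-mean $-\|h_\vartheta\|^2/2$. Choose $\varepsilon$ with $(2+\varepsilon)\gamma<1$ and put $M_n(\vartheta)=S_n(h_\vartheta)-\|h_\vartheta\|^2/2$. By (A.4), uniformly near zero,
$$
\Pi_n\ell\le M_n(\vartheta)+o_P(1)|\vartheta|^2+O_P(1)|\vartheta|^{2+\varepsilon}.\tag{A.8}
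$$
The left side is nonnegative at the MLE. Lemma 3 now gives $\hat\vartheta=O_P(\|\hat h_1\|)=O_P(\omega_n)$. In the next two steps, $\vartheta$ ranges over a ball of radius $O_P(\omega_n)$.

*Step 2: fixed $r$.* Fact 3 and $\gamma<1/2$ give $\omega_n\max e_*\to0$. Hence $\Pi_n\ell=M_n+o_P(\omega_n^2)$ uniformly, and $h_{\hat\vartheta}=\hat h_1+o_P(\omega_n)$.

*Step 3: $r\to\infty$.* Now the fitted endpoint may meet the largest observation. By (A.1), $\omega_n\max e(t_*)\to0$, so only the term $\zeta_\kappa(z)$ may fail to be expandable.

Let $-\mathcal R_n(\kappa)$ be the remainder in the quadratic expansion of $\Pi_n\zeta_\kappa(z)$ about $\xi$. Put $\mathcal R_n=-\infty$ when the fitted endpoint is not above all the data. Then, uniformly,
$$
\Pi_n\ell=M_n(\vartheta)+(\beta+\kappa)\mathcal R_n(\kappa)+o_P(\omega_n^2).
$$
Since
$$
\partial_\kappa^3\zeta_\kappa(z)=-6\int_0^zy^3(1+\kappa y)^{-4}dy\le0,
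$$
the function $\mathcal R_n$ is nondecreasing, with $\mathcal R_n(\xi)=0$. By (A.8), $\mathcal R_n\le o_P(\omega_n^2)$. So $\mathcal R_n=o_P(\omega_n^2)$ for $\kappa\ge\xi$.

If $\xi>0$, the third derivative is $O(1+|\log t|)$ for $t\le1$ and $O\{e(t)^3\}$ for the remaining data. Then $\mathcal R_n=o_P(\omega_n^2)$ throughout the ball, and again $h_{\hat\vartheta}=\hat h_1+o_P(\omega_n)$.

If $\xi\le0$, nonnegativity of the maximum gives $\mathcal R_n(\hat\kappa)=O_P(\omega_n^2)$. Compare the likelihood at $\hat\vartheta$ with that at a point having $\kappa\ge\hat\kappa$, using monotonicity of $\mathcal R_n$. Compare it also with that at a point having $\kappa\ge\xi$, using (A.8). These comparisons show that $\hat\vartheta$ maximizes $M_n$, up to $o_P(\omega_n^2)$, over the half-space $\{\kappa\ge\min(\hat\kappa,\xi)\}$.

The exact maximizer of this concave quadratic over the half-space lies on the segment joining its free maximizer to its maximizer subject to $\kappa=\xi$. Those two points correspond to $\hat h_1$ and $\hat h_0$. Strong concavity gives $h_{\hat\vartheta}=\hat h+o_P(\omega_n)$ for some $\pi_n\in[0,1]$.

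*Step 4: conclusion.* The function $e$ is convex in $\log t$, so it is bounded on $[t_{i,r-1},t_{ir}]$ by the sum of its values at the ends. By (A.2), whp $r(t_{ir}-t_{i,r-1})\le2E_i$ for all $i$. The variable $E_i\{e(t_{i,r-1})+e(t_{ir})\}^2$ has bounded mean. The lemma follows from (A.7) and (A.1). ∎

*Proof for $\xi\le-1/2$.* Put $x=t^\gamma$, which is proportional to the distance from the true endpoint. Reusing the letters $\nu$ and $\beta$, write
$$
\hat g(t)=e^\nu\tilde t^{\,\beta},\qquad \tilde t=(x+d)^{1/\gamma}.
$$
The fitted shape is $-\gamma/\beta$. Both estimators satisfy the likelihood equations for $\nu$ and $\beta$:
$$
e^\nu\Pi_n\tilde t_*^{\,\beta}=1,\qquad \beta^{-1}+\Pi_n\log\tilde t=e^\nu\Pi_n(\tilde t_*^{\,\beta}\log\tilde t_*).\tag{A.9}
$$
Let $\varrho_n=|d|+\Pi_n|\log(\tilde t/t)|$. The quantity $|\log(\tilde t/t)|$ decreases in $t$, and for small $d$ it is $O(|d|)$ when $t\ge1$. So, for $\beta$ near one, removing the tildes changes each average in (A.9) by $O_P(\varrho_n)$.

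*Step 1: the parameters $\nu$ and $\beta$.* Suppose $\varrho_n\to0$ in probability, as will be shown in Steps 2 and 3. Eliminating $\nu$ from (A.9) leaves
$$
\beta^{-1}+\Pi_n\log\tilde t-\Pi_n(\tilde t_*^{\,\beta}\log\tilde t_*)/\Pi_n\tilde t_*^{\,\beta}=0 .
$$
The left side has derivative at most $-\beta^{-2}$. By Lemma 2, its value at $\beta=1$ is $O_P(\omega_n+\varrho_n)$. Thus whp there is a unique root, and
$$
|\nu|+|\beta-1|=O_P(\omega_n+\varrho_n).
$$
Put $h^\dagger=\nu+\log\beta+(\beta-1)\log t$. For $h=1$ and $h=\log t$, equations (A.9) become
$$
S_n(h)=\Pi_n\int_0^{t_*}h\,(e^{h^\dagger}-1)+O_P(\varrho_n).
$$
Expanding and using (A.4) gives $h^\dagger=\hat h_0+O_P(\varrho_n)+o_P(\omega_n)$. We next show that $\varrho_n=o_P(\omega_n)$.

*Step 2: the endpoint estimator.* Let $x_{(1)}<x_{(2)}$ be the two smallest values of $x$. Then $d=x_{(2)}-2x_{(1)}$, so Lemma 1 gives $|d|\le x_{(2)}=O_P(N^{-\gamma+\varepsilon})$.

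Every observation satisfies $1+d/x\ge1-x_{(1)}/x_{(2)}$. This bound stays away from zero in probability, because the ratio of the two smallest $u_{ij}$ is uniform and $uk'/k\ge1/2$.

Choose $q\le1$ with $1/2<q\gamma<1$. Then $|\log(1+d/x)|\le O_P(1)(|d|/x)^q$ for all observations. By (A.4), $\varrho_n=O_P(|d|^q)=o_P(n^{-1/2})$.

*Step 3: the MLE, with $1/2\le\gamma<1$.* By Lemma 3, $(\nu,\beta,d)\to(0,1,0)$ and the maximum is interior. The likelihood equation for $d$ is
$$
\Psi(d):=\Pi_n(x+d)^{-1}=\frac{\beta e^\nu}{\beta-\gamma}\,\Pi_n\tilde t_*^{\,\beta-\gamma}.
$$
Hence $\Psi(d)=O_P(1)$. Since $|\log(1+d/x)|\le|d|\{x^{-1}+(x+d)^{-1}\}$, we get $\varrho_n=O_P(|d|)$.

By Step 1, the right side of the equation is $\Pi_nt_*^{1-\gamma}/(1-\gamma)+O_P(\omega_n+|d|)$. Let $W(y)=\Pi_n\{x(x+y)\}^{-1}$. Then
$$
|d|\,W(|d|)\le|\Psi(0)-\Psi(d)|\le|S_n(t^{-\gamma})|+O_P(\omega_n+|d|).
$$
Because $\int t^{-2\gamma}p\,dt=\infty$, (A.4) and monotonicity give $W(y_n)\to\infty$ whenever $y_n\to0$ in probability. The last term $|d|$ can therefore be absorbed, and Lemma 2 yields
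$$
|d|\,W(|d|)=O_P(\omega_n+\sqrt{I_n/n}).\tag{A.10}
$$

Fix $\eta>0$ and note that $yW(y)$ is increasing. If $\sqrt{I_n/n}=O(\omega_n)$, then (A.10) excludes $|d|\ge\eta\omega_n$ whp, since $W(\eta\omega_n)\to\infty$.

Otherwise we may assume $\omega_n=o(\sqrt{I_n/n})$, and in particular $\delta_n\log n\to0$. On the event $|d|\ge\eta\omega_n$, (A.10) then gives $W(\eta n^{-1/2})=O_P(\sqrt{I_n})$.

Choose $b$ with $1/2<b<1/(2\gamma)$, so that $b<1$. For $n^{-b}\le u\le1$, Lemma 1 gives $x\asymp u^\gamma\gg n^{-1/2}$. So $W(\eta n^{-1/2})$ is at least a constant times
$$
N^{-1}\sum_{i,j}u_{ij}^{-2\gamma}\,1(n^{-b}\le u_{ij}\le1).
$$
By Fact 1, this has mean of order $I_{n^b}$. Its variance is at most $n^{-1}\int_{n^{-b}}^1u^{-4\gamma}du=o(I_{n^b}^2)$. Since $I_{n^b}/\sqrt{I_n}\to\infty$, the event again has vanishing probability. Thus $\varrho_n=o_P(\omega_n)$.

*Step 4: conclusion.* The function $g_0(t)=e^\nu t^\beta$ has $g_0'=e^{h^\dagger}$. It satisfies (A.7) with $h^\dagger$ in place of $h_\vartheta$ and with $e(t)=1+\log^2t$. The lemma therefore holds for $g_0$, as in the regular case.

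Replacing $g_0$ by $\hat g$ changes the logarithmic average by $O_P(\varrho_n)$. For fixed $r$, the same is true of the other average. If $r\to\infty$, then (A.1) gives
$$
\hat g'/g_0'=(1+d/x)^{\beta/\gamma-1}=1+O(|d|/x)
$$
on $[L_n^-/2,2L_n^+]$, and $E_it_{i,r-1}^{-\gamma}$ has bounded mean. The change is then $O_P(|d|)$, and the uniform assertion follows as well. ∎

### A.4 Proofs of the Theorems

Put $X_i^0=1-E_i$ and $Z_i^0=\log(ru_{ir})-\psi(r)$. Then $\mathbb E X_i^0=1/(B+1)$, $\mathbb E Z_i^0=-1/(2B)+O(B^{-2})$ and $\operatorname{Var}Z_i^0=O(1/r)$. For real $w$ define
$$
c_w(h)=\mathbb E\{h(V)-wh^{\rm av}(V)\}.
$$

For $h\in\mathcal H$ or $h=f$, the average of $r\int_{t_{i,r-1}}^{t_{ir}}h$ tends to $\mathbb E h(V)$. For fixed $r$, this is because the probability that a point lies between arrivals $r-1$ and $r$ equals the density of arrival $r$ at that point. For $r\to\infty$, both limits of integration tend to one.

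Since $\Lambda_{\hat\theta_n}(Y_{ij})=r\hat g\{k(u_{ij})\}$, Lemmas 1 and 4 give
$$
\bar X(\hat\theta_n)+w\bar Z(\hat\theta_n)=\bar X^0+w\bar Z^0-c_w(\hat h)-\mathcal B_n+o_P(\omega_n).\tag{A.11}
$$
Here $\mathcal B_n=O_P(\delta_n)$, and under Theorem 2, $\mathcal B_n=A_nc_w(f)+o_P(\delta_n)$. In particular $\bar Z(\hat\theta_n)=O_P(\omega_n)$, so the weight $1+\hat\xi_n$ may be replaced by $w=1+\xi$. At $\theta_n$, (A.11) holds with $\hat h=0$.

The mean squares of $X_i(\hat\theta_n)-X_i^0$ and $Z_i(\hat\theta_n)-Z_i^0$ tend to zero in probability. For $r\to\infty$ this follows from (A.2) and the uniform assertion of Lemma 4. For fixed $r$, the absolute remainders in Lemma 4 have sum $o_P(\sqrt n)$, and hence sum of squares $o_P(n)$. The other terms are $O_P(\omega_n)$ times variables with bounded second moments. Consequently $S_{D_r}^2$ tends to $v_r(\xi)$ for fixed $r$, and to one if $r\to\infty$.

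*Proof of Theorem 1.* If $r\to\infty$, then (3) and Lemma 2 make $\hat h$, $\mathcal B_n$ and $\bar Z^0$ all $o_P(n^{-1/2})$. Hence $T_n^{(r)}(\hat\theta_n)=\sqrt n\bar X^0+o_P(1)$, which tends to $N(0,1)$.

Let $r$ be fixed, and let $h_c\in\mathcal H$ represent $c_w$ on $\mathcal H$. Then $c_w(\hat h_1)=S_n(h_c)$. Up to $o_P(n^{-1/2})$, (A.11) is the average of
$$
\phi_{ir}=X_i^0+wZ_i^0-m_i(h_c).\tag{A.12}
$$
These variables have mean $O(1/B)$ and bounded $(2+\varepsilon)$th moments, and they converge in law to their versions under (E). Lyapunov's theorem applies, and the variance can be computed under (E).

Let $\mathcal N$ be the Poisson process, with arrival times $G_j$. Then
$$
r\,m_i(h)=\int_0^{G_r}h(y/r)\,d\{\mathcal N(y)-y\},\qquad X_i^0=\int_{G_{r-1}}^{G_r}d\{\mathcal N(y)-y\}.
$$
The martingale isometry gives $\operatorname{Cov}\{m_i(h),m_i(\tilde h)\}=\langle h,\tilde h\rangle/r$ and $\operatorname{Cov}\{X_i^0,m_i(h)\}=\mathbb E h(V)/r$.

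Let $f_V$ be the density of $V$. By Fact 1, $r\,\mathbb E\{m_i(h)\mid V=t\}=(th^{\rm av}f_V)'/f_V$. Integration by parts gives $\operatorname{Cov}\{Z_i^0,m_i(h)\}=-\mathbb E h^{\rm av}(V)/r$.

Thus $m_i(h_c)$ is the orthogonal projection of $X_i^0+wZ_i^0$ on $\{m_i(h):h\in\mathcal H\}$, and
$$
\operatorname{Var}\phi_{ir}=\operatorname{Var}(X_i^0+wZ_i^0)-\|h_c\|^2/r .
$$

Fact 1 also gives $(r-1)\mathbb E h^{\rm av}(V)+\mathbb E h(V)=r\langle h,1\rangle$. With the hazard function $\chi=f_V/p$, this yields
$$
c_w(h)=(1-w)\langle h,1\rangle+\Big(1+\frac w{r-1}\Big)\langle h,\chi-1\rangle .\tag{A.13}
$$
Let $P$ be the projection on $\mathcal H$. Since $\langle\chi-1,1\rangle=0$,
$$
\|h_c\|^2=(1-w)^2+\{1+w/(r-1)\}^2\|P(\chi-1)\|^2 .
$$

We have $\langle t^s,1\rangle=\Gamma(r+1+s)/\{(1+s)r^s\Gamma(r+1)\}$. Under $p$, the functions $\log t$ and $t^\xi/\langle t^\xi,1\rangle$ therefore have variances $C_1$ and $C_3$ and covariance $C_2$. Their inner products with $\chi-1$ are $1-1/r$ and $(r-1)\xi/(r+\xi)$. Hence $\|P(\chi-1)\|^2=q_r(\xi)$. Taking $w=1+\xi$ gives $\operatorname{Var}\phi_{ir}=v_r\tau_r^2$.

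It remains to verify the properties of $\tau_r$.

* *Continuity.* It holds at $\xi=0$ because $h_\xi$ is continuous in $L^2(p)$. It holds at $\xi=-1/2$ because $C_3\to\infty$ there.
* *Upper bound.* Since $q_r>0$, and $\xi$ and $r+\xi$ cannot both vanish, $\tau_r<1$.
* *Positivity.* The variable $\phi_{ir}$ is not constant, for any $w$. If it were and $r\ge3$, varying $G_1$ would force $h_c$ to be constant, and varying $G_{r-1}$ would give a contradiction. If $r=2$, varying $G_1$ would force $h_c$ to be affine with nonzero slope, leaving an uncancelled term in $G_2^2$.
* *Limit in $r$.* Uniformly in $\xi$, $q_r/r\le\mathbb E\chi(V)/r$. The gamma hazard $\chi/r$ is at most one. It is also at most $Cr^{-1/2}/p(V)$ at $V$, and $p(V)$ is uniform. So $q_r/r\to0$, and $\tau_r\to1$ locally uniformly.

Slutsky's theorem completes the proof. ∎

*Proof of Theorem 2.* (a) Here $p$ is uniform on $(0,1)$ and $c_w(h)=h(1)-w\int_0^1h$. Lemma 2 gives
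$$
S_n(h)=h(1)/B-A_n\langle f,h\rangle+o_P(\omega_n).
$$
Let $P_0$ and $P_1$ project on $\mathcal H_0$ and $\mathcal H$. Let $K_0$ and $K_1$ be the sums of the squared values at $1$ of orthonormal bases of these spaces. Then
$$
c_w(\hat h_j)=(K_j-w)/B-A_nc_w(P_jf)+o_P(\omega_n).
$$
Put $\mathcal Z_n=\sqrt n(\bar X^0-\mathbb E\bar X^0)$. With $\hat h_j$ in place of $\hat h$, the right side of (A.11) is
$$
n^{-1/2}\mathcal Z_n-A_n(f-P_jf)(1)+(1+w/2-K_j)/B+o_P(\omega_n).
$$

An orthonormal basis of $\mathcal H_0$ is $\{1,\,1+\log t\}$. For $\xi>-1/2$ it is completed by
$$
e_3(t)=\frac{\sqrt{1+2\xi}\,(1+\xi)^2}{\xi^2}\left\{t^\xi-\frac1{1+\xi}-\frac{\xi(1+\log t)}{(1+\xi)^2}\right\}.
$$
We have $e_3(1)=\sqrt{1+2\xi}$ and $\langle t^a,e_3\rangle=\sqrt{1+2\xi}\,a^2/\{(1+a)^2(1+a+\xi)\}$. Thus $K_0=2$, $K_1=3+2\xi$, and
$$
(t^a-P_0t^a)(1)=\frac{a^2}{(1+a)^2},\qquad (t^a-P_1t^a)(1)=\frac{a^2(a-\xi)}{(1+a)^2(1+a+\xi)} .
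$$
Substituting (A.3) and $w=1+\xi$ gives $\Delta_{n,0}$ and $\Delta_{n,1}$. The case $a=\xi$ follows by continuity. Lemma 4 supplies the weight $\pi_n$.

For (4), use the basis $1,\log t,t^\xi$. The coefficient of $\log t$ in $h_{\hat\vartheta}$ is $-(\hat\xi_n-\xi)/\xi$ to first order. Its coefficient in $P_1f$ is $(1+\xi)/\{\xi(1+a)(1+a+\xi)\}$. Since $h_{\hat\vartheta}=-A_nP_1f+o_P(n^{-1/2})$, (4) follows.

(b) Take $w=1+\xi$. By (A.11) and Lemma 2, the average of (A.12) acquires the shift $-A_nc_w(f-Pf)$. By (A.13),
$$
b_r=-\frac{r+\xi}{(r-1)\tau_r\sqrt{v_r}}\,\langle f,\chi-P\chi\rangle .
$$
For $a\ne\xi$, (A.3) shows that the inner product is a nonzero multiple of $\int t^a(\chi-P\chi)p\,dt$. The function $\chi$ is bounded and nonconstant, so it is not in $\mathcal H$. This Mellin transform is therefore analytic in $a$ and not identically zero, and its zeros are isolated. ∎

*Proof of Theorem 3.* Take $w=0$ in (A.12). The limiting variance is $1-(1+q_r)/r$, which is positive. By Lyapunov's theorem the statistics are jointly asymptotically normal, with covariances computed under (E).

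Let $r<r'$. The variable $\phi_{ir}$ depends only on $G_1,\dots,G_r$, and it is orthogonal to every score $m_i(h)$, $h\in\mathcal H$, at level $r$. The martingale property and the invariance of $\mathcal H$ under rescaling of $t$ show that $\mathbb E(\phi_{ir'}\mid G_1,\dots,G_r)$ is such a score. Hence $\phi_{ir}$ and $\phi_{ir'}$ are uncorrelated, and the limits are independent.

The $R-r_0$ remaining hypotheses come first in the testing order, so the false discovery proportion is nondecreasing in $\hat k$. Replacing their p-values by zero can only increase $\hat k$ for ForwardStop. The resulting proportion is a bounded, almost everywhere continuous function of the null p-values. Its expectation converges to the value for independent uniform p-values, which is at most $\alpha$ by G'Sell et al. (2016).

For StrongStop, the event of a false rejection depends only on the null p-values, and the same limiting argument applies. ∎
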